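# ON THE WEIGHTS OF VANISHING SUMS OF ROOTS OF UNITY

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Lam and Leung says that zero is a sum of $n$ complex $m$th roots of unity if and only if $n$ is a sum of prime divisors of $m$, with repetitions permitted in both sums. We give a proof of a few lines, using only Newton's identities and the irreducibility of the cyclotomic polynomial. The same argument proves the theorem of Coppersmith and Steinberger on cyclotomic arrays.

## 1. Introduction

Fix a positive integer $m$. *How many terms can there be in an equation $\alpha_1+\cdots+\alpha_n=0$, if the $\alpha_i\in\mathbb C$ are $m$th roots of unity, not necessarily distinct?* Following [LL], we call $n$ the *weight* of this vanishing sum, and write $W(m)$ for the set of all weights, including the weight $0$ of the empty sum. For example, $W(9)$ consists of the multiples of $3$, while $W(21)$ misses only the positive integers $1,2,4,5,8,11$.

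Some weights are visible at once. If a prime $p$ divides $m$, the $p$th roots of unity, which form a regular $p$-gon, give a vanishing sum of weight $p$. Such sums may be rotated and added together. Not every vanishing sum arises this way: if $\omega$ and $\gamma$ have orders $3$ and $5$, the six $30$th roots of unity $-\omega,-\omega^2,\gamma,\gamma^2,\gamma^3,\gamma^4$ add up to zero, but do not split into regular polygons. Lam and Leung proved that these additional sums never produce additional weights.

**Main Theorem** ([LL: Th. 5.2]). *If $p_1,\dots,p_r$ are the prime divisors of $m$, then $W(m)=\mathbb Np_1+\cdots+\mathbb Np_r$.*

Here $\mathbb N=\{0,1,2,\dots\}$, and for $m=1$ the right side is $\{0\}$.

The idea of our proof is to look at the *product* of the $\alpha_i$. This product is nonzero, and it is a polynomial in the power sums $s_k=\alpha_1^k+\cdots+\alpha_n^k$ in which the indices in each monomial add up to $n$. Hence $n$ is a sum of integers $k$ with $s_k\ne0$. But if $s_1=0$, then $s_k=0$ for all $k$ prime to $m$, so each of these integers is a multiple of some $p_i$. We prove the statement about power sums from scratch in §2, and deduce the Main Theorem in §3. The last two sections are not needed for the proof. They apply the same lemma to polynomials with several cyclotomic divisors (§4) and to cyclotomic arrays (§5).

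The original proof in [LL] begins with the theorem of Rédei [R], de Bruijn [deB] and Schoenberg [Sch], which describes all integral relations among the $m$th roots of unity. It reduces to square-free $m$ and treats the case of two primes. Two inductions on $r$, each with several cases, then give a lower bound for the weight of a minimal vanishing sum that is not a regular polygon. Finally, this bound is compared with the largest integer outside $\mathbb Np_1+\mathbb Np_2$, where $p_1,p_2$ are the two smallest primes. Coppersmith and Steinberger [CS] later proved a more general statement about arrays, which yields the Main Theorem when combined with the Rédei–de Bruijn–Schoenberg theorem. Our proof needs none of these steps, and treats all $m$ alike. It does not recover the structural results on minimal sums in [LL: Th. 4.8, Th. 6.5], which are separate from the Main Theorem.

The earlier work closest to ours is that of Galetto, Geramita and Wehlau [GGW] on regular sequences. They show, by Galois conjugation, that at the terms of a vanishing sum every product of power sums of total degree $a\notin\sum\mathbb Np_i$ is zero [GGW: Remark 20 and the proof of Prop. 26]. They also note that $\alpha_1\cdots\alpha_n$ is a symmetric polynomial that does not vanish at roots of unity [GGW: Remark 22]. Thus the ingredients of our proof are already in their paper. However, they quote the Main Theorem from [LL] and use it as a tool. Our contribution is the observation that the case $a=n$ *proves* it, a deduction we have not seen recorded. The connection between power sums and additively closed sets of integers goes back at least to Kakeya [K]. It appears recently in Grinfeld [G], where Newton's identities carry vanishing in the other direction, from coefficients to power sums.

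We end with some notation. A *submonoid* of $\mathbb N$ is a subset that contains $0$ and is closed under addition. We put $\zeta_m=e^{2\pi i/m}$, and write $\Phi_m$ for the $m$th cyclotomic polynomial, whose roots are the $\zeta_m^k$ with $\gcd(k,m)=1$. The only result we quote is the textbook fact that *$\Phi_m$ is the minimal polynomial of $\zeta_m$ over $\mathbb Q$* [La: Ch. VI, §3].

## 2. A Lemma on Power Sums

The lemma of this section applies to arbitrary nonzero complex numbers. Its proof includes the usual derivation of Newton's identities.

**Lemma 2.1.** *Let $S$ be a submonoid of $\mathbb N$, and let $\alpha_1,\dots,\alpha_n$ be nonzero complex numbers. Suppose that $s_k:=\alpha_1^k+\cdots+\alpha_n^k$ is zero for every positive integer $k\notin S$. Then $n\in S$.*

**Proof.** Write
$$f(t)=\prod_{i=1}^n(1-\alpha_it)=c_0+c_1t+\cdots+c_nt^n .$$
In the ring of formal power series,
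$$-\frac{t f'(t)}{f(t)}=\sum_{i=1}^n\frac{\alpha_it}{1-\alpha_it}=\sum_{j\ge1}s_jt^j .$$
Multiplying by $f(t)$ and comparing coefficients gives Newton's identities
$$-k\,c_k=s_1c_{k-1}+s_2c_{k-2}+\cdots+s_kc_0\qquad(1\le k\le n).\tag{2.2}$$

We show by induction on $k$ that $c_k\neq0$ implies $k\in S$. This holds for $k=0$. If $k\ge1$ and $c_k\ne0$, then some term $s_jc_{k-j}$ on the right of (2.2) is nonzero. Then $j\in S$ by hypothesis and $k-j\in S$ by induction, so $k\in S$.

Since $c_n=(-1)^n\alpha_1\cdots\alpha_n\neq0$, we conclude that $n\in S$. $\square$

## 3. The Main Theorem

It remains to check the hypothesis of (2.1) for the terms of a vanishing sum.

**Theorem 3.1.** *Let $p_1,\dots,p_r$ be the prime divisors of $m$, and let $S=\mathbb Np_1+\cdots+\mathbb Np_r$. Then $W(m)=S$.*

**Proof.** The set $W(m)$ contains $0$, is closed under addition, and contains each $p_i$, because the $p_i$th roots of unity have sum zero. Hence $S\subseteq W(m)$.

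Conversely, let $\alpha_1+\cdots+\alpha_n=0$, where $\alpha_i=\zeta_m^{b_i}$ with $b_i\in\mathbb N$. The polynomial $A(X)=X^{b_1}+\cdots+X^{b_n}$ has rational coefficients and vanishes at $\zeta_m$, so it is divisible by $\Phi_m$. A positive integer $k\notin S$ is a multiple of no $p_i$, and is therefore prime to $m$. Thus $\zeta_m^k$ is a root of $\Phi_m$, and
$$s_k=A(\zeta_m^k)=0 .$$
By (2.1), $n\in S$. $\square$

This completes the proof of the Main Theorem. A small case shows the argument at work.

**Example 3.2.** Suppose that seven $15$th roots of unity had sum zero. Then $s_1=s_2=s_4=s_7=0$, and (2.2) gives in turn $c_1=0$, $c_2=0$ and $c_4=0$. Every term on the right of
$$-7c_7=s_1c_6+s_2c_5+s_3c_4+s_4c_3+s_5c_2+s_6c_1+s_7c_0$$
now has a zero factor. So $c_7=0$, which is impossible, since $-c_7$ is the product of the seven roots.

## 4. Several Cyclotomic Divisors

In the language of polynomials, the Main Theorem determines the values $A(1)$ for those $A\in\mathbb N[X]$ that are divisible by $\Phi_m$. Further cyclotomic divisors make further power sums vanish, as is exploited in [TZ] to bound the degree of $A$. For the weight $A(1)$, Lemma 2.1 gives the following result, in which $E=\{1\}$ is the Main Theorem.

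**Theorem 4.1.** *Partition the positive divisors of $m$ into two sets $E$ and $D$, in such a way that every divisor of a member of $E$ lies in $E$. Let $A$ range over the polynomials in $\mathbb N[X]$ that are divisible by $\Phi_{m/e}$ for all $e\in E$. Then the set of values $A(1)$ is $S=\sum_{d\in D}\mathbb Nd$.*

**Proof.** Write such an $A$ as $X^{b_1}+\cdots+X^{b_n}$, where $n=A(1)$, and put $\alpha_i=\zeta_m^{b_i}$. If $k\notin S$ is a positive integer, then no member of $D$ divides $k$, so $e=\gcd(k,m)$ lies in $E$. As $\zeta_m^k$ has order $m/e$, we get $s_k=A(\zeta_m^k)=0$. By (2.1), $n\in S$.

Conversely, for $d\in D$ let $A_d(X)=\sum_{j=0}^{d-1}X^{jm/d}$, so that $A_d(1)=d$. If $\eta$ has order $m/e$ with $e\in E$, then $d\nmid e$, so $\eta^{m/d}$ is a $d$th root of unity other than $1$. Hence $A_d(\eta)=0$, and $\Phi_{m/e}$ divides $A_d$. Sums of the $A_d$ therefore realize every element of $S$. $\square$

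**Example 4.2.** Take $m=30$ and $E=\{1,2,3\}$. The possible values of $A(1)$, for $A\in\mathbb N[X]$ divisible by $\Phi_{30}\Phi_{15}\Phi_{10}$, form the set $5\mathbb N+6\mathbb N$. In particular, the values $8,9,13,14,19$ do not occur, although each of them lies in $W(30)\cap W(15)\cap W(10)$.

## 5. An Application to Cyclotomic Arrays

Let $d_1,\dots,d_r$ be arbitrary positive integers, and consider arrays $x=(x_g)$ indexed by $G=\mathbb Z/d_1\times\cdots\times\mathbb Z/d_r$. A *fiber* in direction $i$ is an array that is $1$ on the $d_i$ positions obtained by fixing all coordinates but the $i$th, and is $0$ elsewhere. An array is *cyclotomic* if it is a linear combination of fibers. The coefficients may be any complex numbers.

**Theorem 5.1** ([CS: Th. 1]). *If a cyclotomic array has entries in $\mathbb N$, then the sum of its entries lies in $S=\mathbb Nd_1+\cdots+\mathbb Nd_r$.*

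**Proof.** For $g=(g_1,\dots,g_r)\in G$, put $\chi(g)=\zeta_{d_1}^{g_1}\cdots\zeta_{d_r}^{g_r}$. Form the list $\alpha_1,\dots,\alpha_n$ by taking $x_g$ copies of $\chi(g)$ for each $g$. Then $n$ is the sum of the entries of $x$, and
$$s_k=\sum_{g\in G}x_g\,\chi(g)^k .$$
The right side is linear in $x$. On a fiber in direction $i$, its value is a multiple of $\sum_{j=0}^{d_i-1}\zeta_{d_i}^{jk}$, which is zero unless $d_i\mid k$. Hence $s_k=0$ for every positive integer $k\notin S$, and (2.1) gives $n\in S$. $\square$

## References

[CS] D. Coppersmith and J. Steinberger, *On the entry sum of cyclotomic arrays*, Integers **6** (2006), #A26.

[deB] N. G. de Bruijn, *On the factorization of cyclic groups*, Indag. Math. **15** (1953), 370–377.

[G] P. Grinfeld, *Power sums of the roots of gap polynomials irreducible numerical semigroups*, arXiv:2609.03049.

[GGW] F. Galetto, A. V. Geramita and D. L. Wehlau, *Degrees of regular sequences with a symmetric group action*, arXiv:1610.06610. (Statement numbers refer to the arXiv version.)

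[K] S. Kakeya, *On fundamental systems of symmetric functions*, Japan. J. Math. **2** (1925), 69–80.

[La] S. Lang, *Algebra*, revised 3rd ed., Graduate Texts in Mathematics 211, Springer, 2002.

[LL] T. Y. Lam and K. H. Leung, *On vanishing sums of roots of unity*, J. Algebra **224** (2000), 91–109; arXiv:math/9511209.

[R] L. Rédei, *Über das Kreisteilungspolynom*, Acta Math. Acad. Sci. Hungar. **5** (1954), 27–28.

[Sch] I. J. Schoenberg, *A note on the cyclotomic polynomial*, Mathematika **11** (1964), 131–136.

[TZ] H. Tan and Y. Zhang, *Sharp diameter bounds for nonnegative cyclotomic multiples*, arXiv:2609.07646.
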